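\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\rd}[1]{\lfloor #1\rceil}

\title[Nil Bohr-sets and multiple recurrence]{Nil Bohr-sets and multiple recurrence:\\
a short proof of the Huang--Shao--Ye theorem}
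\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Shao and Ye proved that every Nil$_d$ Bohr$_0$-set contains the set of
$d$-fold return times of an open set in a minimal $d$-step nilsystem, and that
the converse holds up to a set of zero upper Banach density. Their proof passes
through generalized polynomials and long matrix computations.

In the first part of this note a direct proof is given. The main assertion is
reduced to Lagrange interpolation in two variables and the compactness of a
cube. Neither generalized polynomials nor induction on $d$ is used.

In the second part, their description of Nil$_d$ Bohr$_0$-sets by generalized
polynomials of degree at most $d$ is given a short independent proof.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the relation between return times in nilsystems and common
differences of arithmetic progressions. We first recall the problem and the
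results of Huang, Shao and Ye \cite{HSY}, and then explain how the proofs below
differ from earlier arguments.

\subsection{Higher order Bohr problem}

It is a classical question whether $S-S$ must be a Bohr neighborhood of zero
when $S\subset\Z$ is syndetic, that is, has bounded gaps; see Katznelson
\cite{Ka}. Veech \cite{Ve} showed that this is true after a set of density zero
is added.

Host and Kra \cite{HK} introduced the higher order analogue of a Bohr
neighborhood. A \emph{Nil$_d$ Bohr$_0$-set} is a subset of $\Z$ containing
\[
N(x,V)=\{n\in\Z: T^nx\in V\}
\]
for some $d$-step nilsystem $(X,T)$, some $x\in X$ and some open $V\ni x$. We
write $\F_{d,0}$ for the collection of these sets. The higher order analogues
of $S-S$, for a set $S\subset \Z$ and for an open set $U$ in a system $(X,T)$,
are
\begin{align*}
C_d(S)&=\{n\in\Z: S\cap(S-n)\cap\dots\cap(S-dn)\ne\emptyset\},\\
N_d(U)&=\{n\in\Z: U\cap T^{-n}U\cap\dots\cap T^{-dn}U\ne\emptyset\}.
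\end{align*}

\begin{prob}[\cite{HSY}]
Does each Nil$_d$ Bohr$_0$-set contain $C_d(S)$ for some syndetic $S$?
Conversely, does $C_d(S)$ belong to $\F_{d,0}$ for each syndetic $S$?
\end{prob}

The dynamical form of the problem has $N_d(U)$ in place of $C_d(S)$, with $U$ a
nonempty open set in a minimal system.

\subsection{Main results}

The statements below are all due to Huang, Shao and Ye, and we keep their
lettering. The first is the main theorem.

\begin{thmA}
Let $d\in\N$.
\begin{enumerate}
\item For every $A\in\F_{d,0}$ one can find a minimal $d$-step nilsystem and a
nonempty open set $U$ in it such that $N_d(U)\subset A$.
\item Let $U$ be a nonempty open set in an arbitrary minimal system. Then
$N_d(U)\,\Delta\, M\in\F_{d,0}$ for some $M\subset\Z$ of zero upper Banach
density.
\end{enumerate}
\end{thmA}

Alweiss \cite{Al} has shown that $M$ cannot be omitted when $d\ge2$; see also
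Green \cite{Gr}.

Let $\GP_d$ be the space of generalized polynomials of degree at most $d$
(Section~\ref{ss:gp}), and let $\|x\|$ be the distance from $x$ to $\Z$. Let
$\F_{\GP_d}$ consist of the subsets of $\Z$ that contain
$\{n:\|f_1(n)\|<\ep,\dots,\|f_k(n)\|<\ep\}$ for some
$f_1,\dots,f_k\in\GP_d$ and $\ep>0$.

\begin{thmB}
$\F_{d,0}=\F_{\GP_d}$ for every $d\in\N$.
\end{thmB}

Theorems A(1) and B together give the next statement at once.

\begin{thmC}
Every $A\in\F_{\GP_d}$ contains $N_d(U)$ for some nonempty open set $U$ in a
minimal $d$-step nilsystem.
\end{thmC}

A \emph{set of $d$-topological recurrence} is a set that meets $N_d(U)$ for
every nonempty open $U$ in every minimal system. Each set of measurable
$d$-recurrence is one, because a minimal system has an invariant measure of full
support. Thus Theorem A(1) also gives:

\begin{corD}
A set of measurable or topological $d$-recurrence meets every Nil$_d$
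Bohr$_0$-set.
\end{corD}

The applications to almost automorphy in the second half of \cite{HSY} are not
treated here.

\subsection{Earlier work and the present proofs}

Most of the work in the first half of \cite{HSY} goes into Theorem A(1), which
is obtained there from Theorems B and C in Chapters 4--6. Return times are
expressed by generalized polynomials, these are reduced to special ones, and
the special ones are realized in unitriangular groups. A long computation with
Vandermonde weights, inside an induction on $d$, then removes the starting point
of the progression. We know of no other proof of the full statement. Alweiss
and Farhangi \cite{AF} recently proved a related theorem for two colors and long
progressions, in which the starting point is removed by a leading-coefficient
homomorphism on polynomial matrices. Their theorem does not give the length
$d+1$, and they rely on \cite{HSY} to pass to special generalized polynomials.

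Our proof of Theorem A(1) works with the given nilmanifold and consists of two
short lemmas. Its only outside ingredients are the standard facts in
Section~\ref{s:nil}, on which the original proof also rests.

The closest earlier argument is that of Frantzikinakis
\cite[Proposition 2.4]{Fr}. He approximates $d$-step nilsequences by
correlation sequences with iterates $(d+1)!\,n/i$, $1\le i\le d+1$. For this he
uses a lemma of Green and Tao \cite{GT08}, by which $d+1$ consecutive points of
an orbit continuously determine the next one, and he remarks that consecutive
iterates would require a nontrivial variant of that lemma. From his proof we
take the idea of translating by $(b,b^2,\dots)$, where $b$ is a root of the
given element. The use of interpolation, with denominators absorbed by a
rescaling, is already present in \cite{HSY}. Lemma~\ref{l:cube} is a form of the
known compactness of polynomial orbits (see \cite[Lemma C.1]{GTZ} and
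\cite{Gr}), and we include its proof. What we add is to treat the starting point
and the common difference as coefficients of one polynomial map in two
variables, and to interpolate it on the points $(i,ij)$, $0\le i,j\le d$. This
handles all degrees at once and needs exactly $d+1$ terms.

Theorem A(2) is deduced, as in \cite{HSY}, from the decomposition theorem of
Bergelson, Host and Kra \cite{BHK}. We do not simplify that deep theorem, and
it is used nowhere else in this note. The deduction in \cite{HSY} also invokes
the IP Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK}. We replace
this by van der Waerden's theorem, averaged in the manner of Varnavides
\cite{Va}.

In Theorem B, the inclusion $\F_{d,0}\subset\F_{\GP_d}$ is the successive
rounding argument of \cite{BL,HSY}, written in exponential coordinates. For the
other inclusion we use unipotent matrices, as those papers do. However, we
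treat products by tensoring and rounding by adding one coordinate, so no normal
form for generalized polynomials is needed.

\subsection{Organization of the paper}

Section~\ref{s:pre} fixes terminology and contains the proof of Theorem A(2).
Section~\ref{s:nil} lists the facts on nilmanifolds that we quote. Theorem A(1)
is proved in Section~\ref{s:A} and Theorem B in Section~\ref{s:B}. The three
proofs are independent of one another.

\section{Preliminaries}\label{s:pre}

After fixing terminology, we settle the second half of Theorem A.

\subsection{Basic notions}

A \emph{system} $(X,T)$ consists of a compact metric space and a homeomorphism
of it. It is \emph{minimal} if all orbits are dense. A set $M\subset\Z$ has
\emph{zero upper Banach density} if $|M\cap J|/|J|\to0$ as the length of the
interval $J$ tends to infinity.

Let $G$ be a Lie group which is nilpotent of step at most $d$, and let $\Gamma$
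be a discrete cocompact subgroup. Then $X=G/\Gamma$, with the translation
$Tx=ax$ by an element $a\in G$, is a \emph{$d$-step nilsystem}. The group $G$
need not be connected. A product of two $d$-step nilsystems is again one, so
$\F_{d,0}$ is a filter. All its members contain $0$.

A \emph{$d$-step nilsequence} is a uniform limit of sequences $\phi(T^nx)$,
where $(X,T)$ is a $d$-step nilsystem, $x\in X$ and $\phi\in C(X)$. For such a
sequence $\psi$,
\begin{equation}\label{e:nilseq}
\{n:|\psi(kn)-\psi(0)|<\ep\}\in\F_{d,0}\qquad(k\in\N,\ \ep>0).
\end{equation}
Indeed, approximate $\psi(n)$ within $\ep/3$ by $\phi(T^nx)$, and consider the
returns of $x$ under $T^k$ to the open set $\{y:|\phi(y)-\phi(x)|<\ep/3\}$.

\subsection{The Bergelson--Host--Kra theorem and the proof of Theorem A(2)}

\begin{thm}[{\cite[Theorem 1.9]{BHK}}]\label{t:bhk}
Let $(X,\mu,T)$ be an invertible ergodic probability preserving system,
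$f\in L^\infty(\mu)$ and $d\in\N$. Then
\[
\int f(x)f(T^nx)\cdots f(T^{dn}x)\,d\mu(x)=\psi(n)+z(n)\qquad(n\in\Z),
\]
where $\psi$ is a $d$-step nilsequence and $\{n:|z(n)|\ge\ep\}$ has zero upper
Banach density for every $\ep>0$.
\end{thm}

\begin{proof}[Proof of Theorem A(2)]
Let $(X,T)$ be the minimal system, and choose an ergodic invariant probability
measure $\mu$. Put $U_n=\bigcap_{j=0}^dT^{-jn}U$, and write
$\mu(U_n)=\psi(n)+z(n)$ as in Theorem~\ref{t:bhk}.

By minimality, $X=\bigcup_{i=1}^rT^{-i}U$ for some $r$. By van der Waerden's
theorem \cite{vdW} there is $K$ such that every $r$-coloring of $\{1,\dots,K\}$
has a monochromatic progression $h,h+k,\dots,h+dk$ with $k\ge1$. Given $n\in\Z$
and $x\in X$, color $h$ by an index $i$ for which $T^{hn+i}x\in U$. It follows
that the sets $T^{-(hn+i)}U_{kn}$, with $1\le i\le r$ and $1\le h,k\le K$, cover
$X$. Hence, with $\ep=1/(4rK^2)$,
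\begin{equation}\label{e:vdw}
\max_{1\le k\le K}\mu(U_{kn})\ge4\ep\qquad\text{for every }n\in\Z.
\end{equation}
Set
\[
B=\bigcap_{k=1}^K\{n:|\psi(kn)-\psi(0)|<\ep\},\qquad
Z=\bigcup_{k=1}^K\{n:|z(kn)|\ge\ep\}.
\]
Then $B\in\F_{d,0}$ by \eqref{e:nilseq}. The set $Z$ has zero upper Banach
density, since $n\mapsto kn$ maps an interval $J$ injectively into an interval
of length $k|J|$. If $n\in B\setminus Z$, then $|\mu(U_{kn})-\mu(U_n)|<4\ep$
for all $k\le K$. So \eqref{e:vdw} gives $\mu(U_n)>0$, and $n\in N_d(U)$. Thus
$M=B\setminus N_d(U)$ lies in $Z$, and $N_d(U)\,\Delta\,M=N_d(U)\cup B$ belongs
to $\F_{d,0}$.
\end{proof}

\section{Nilsystems}\label{s:nil}

Here we state the standard facts on which the remaining sections rely.

\subsection{Orbit closures}\label{ss:orbit}

In a $d$-step nilsystem, every orbit closure is itself a minimal $d$-step
nilsystem; see \cite[Theorem 2.21]{Le} and \cite{AGH}.

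\subsection{Reduction to connected groups}\label{ss:red}

Every $d$-step nilsystem embeds as a subsystem of a $d$-step nilsystem whose
group is connected and simply connected \cite[1.11]{Le}. Replacing $\Gamma$ by a
conjugate, we can make any given point the base point $o=\Gamma$ of $G/\Gamma$.
Thus for each $A\in\F_{d,0}$ we have
\begin{equation}\label{e:A}
A\supset\{n\in\Z:a^no\in V\},
\end{equation}
where $G$ is connected, simply connected and of step at most $d$, $a\in G$, and
$V$ is an open neighborhood of $o$ in $X=G/\Gamma$.

\subsection{Exponential coordinates and Mal'cev bases}\label{ss:malcev}

Let $G$ be as in \eqref{e:A}. Let $\g$ be its Lie algebra, and put $\g_1=\g$,
$\g_{k+1}=[\g,\g_k]$. Then $[\g_k,\g_l]\subset\g_{k+l}$ and $\g_{d+1}=0$. The
map $\exp:\g\to G$ is a homeomorphism. By the Campbell--Baker--Hausdorff
formula, $\exp\xi\exp\eta=\exp(\xi*\eta)$, where
\begin{equation}\label{e:cbh}
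\xi*\eta=\xi+\eta+\tfrac12[\xi,\eta]+\cdots.
\end{equation}
All we need is that $\xi*\eta-\xi-\eta$ is a fixed finite linear combination of
iterated brackets, each of which involves both $\xi$ and $\eta$. We write
\[
\pi:\g\to X,\qquad\pi(\xi)=(\exp\xi)\,o .
\]
So $\pi(\eta)=o$ if and only if $\eta\in\log\Gamma$, and in this case
$\pi(\xi*\eta)=\pi(\xi)$ for all $\xi$.

By Mal'cev's theory (\cite{Ma}, \cite[Chapters 1 and 5]{CG}; see also
\cite[Appendix A]{GT12}), $\g$ has a basis $X_1,\dots,X_r$ with the following
properties. Each $\g_k$ is spanned by a final segment of the basis. The map
$(t_1,\dots,t_r)\mapsto t_1X_1*\dots*t_rX_r$ is a bijection $\R^r\to\g$ which
takes $\Z^r$ onto $\log\Gamma$. In this basis, the map and its inverse are
polynomial with rational coefficients and no constant term.

Let $q_0$ be a common denominator of all these coefficients, and put
$e_\nu=q_0X_\nu$ and $q=q_0^2$. Then the additive group
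$L=\Z e_1+\dots+\Z e_r$ satisfies
\begin{equation}\label{e:L}
L\subset\log\Gamma\subset q^{-1}L .
\end{equation}
Let $w_\nu$ be the largest $k$ with $e_\nu\in\g_k$. Thus
$1\le w_1\le\dots\le w_r\le d$, and $\g_k$ is spanned by the $e_\nu$ with
$w_\nu\ge k$.

\section{\texorpdfstring{Nil Bohr$_0$-sets}{Nil Bohr-sets} and recurrence sets:
Proof of Theorem A(1)}\label{s:A}

The idea is as follows. Attach to a progression $m,m+n,\dots,m+dn$ the map
$(s,t)\mapsto b^{ms+nt}o$, where $b\in G$. The progression and its dilates by
$0,\dots,d$ correspond to the points of
\[
E=\{(i,ij): i,j\in\{0,1,\dots,d\}\}.
\]
A polynomial of degree at most $d$ is determined by its values on $E$. So if the
map is close to $o$ on $E$, we can hope to control it on the line $s=0$, where
the starting point $m$ has disappeared.

\subsection{Notation}

Fix $A\in\F_{d,0}$, and keep the notation of Sections~\ref{ss:red} and
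\ref{ss:malcev}. Put $D=q\,(d!)^2$. Let $\cP$ be the real vector space of
polynomial maps
\[
P(s,t)=\sum_{\substack{k,l\ge0\\ 1\le k+l\le d}}s^kt^l\,v_{kl},
\qquad v_{kl}\in\g_{k+l}.
\]
Since $[\g_k,\g_l]\subset\g_{k+l}$ and $\g_{d+1}=0$, the space $\cP$ is closed
under the pointwise bracket. By \eqref{e:cbh} it is also closed under the
pointwise product $*$. The monomials $s^kt^le_\nu$ with $1\le k+l\le w_\nu$
form a finite basis of $\cP$. Let $\cK\subset\cP$ be the compact cube consisting
of the maps whose coordinates in this basis all lie in $[0,1]$.

\subsection{Two lemmas}

\begin{lem}\label{l:cube}
For every $P\in\cP$ there is $Q\in\cK$ with $\pi\circ Q=\pi\circ P$ on $\Z^2$.
\end{lem}

\begin{proof}
Let $H=s^kt^le_\nu$ be a basis monomial and let $c\in\Z$. On $\Z^2$ the map $cH$
takes values in $L\subset\log\Gamma$. So replacing $P$ by $P*(cH)\in\cP$ does
not change $\pi\circ P$ on $\Z^2$. As $P$ has no constant term, \eqref{e:cbh}
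gives
\[
P*(cH)=P+cH+(\text{terms of degree}>k+l\text{ in }s,t).
\]
A suitable $c$ therefore moves the $H$-coordinate into $[0,1]$, and changes no
other coordinate of degree at most $k+l$. Do this once for each basis monomial,
in order of nondecreasing degree.
\end{proof}

\begin{lem}\label{l:interp}
If $Q\in\cP$ and $\pi(Q(z))=o$ for all $z\in E$, then $\pi(Q(0,D))=o$.
\end{lem}

\begin{proof}
Write $Q=\sum s^kt^lv_{kl}$. The polynomial
\[
Q(x,xy)=\sum x^{k+l}y^l\,v_{kl}
\]
has degree at most $d$ in each variable, and the monomials in this sum are
distinct. By \eqref{e:L}, its values on $\{0,\dots,d\}^2$ lie in $q^{-1}L$. The
Lagrange polynomial of the node $j$ among $0,\dots,d$ is an integer polynomial
divided by $j!\,(d-j)!$, which is a divisor of $d!$. Interpolating in each
variable, we get $v_{kl}\in(d!)^{-2}q^{-1}L=D^{-1}L$. Hence
\[
Q(0,D)=\sum_{l=1}^dD^lv_{0l}\in L\subset\log\Gamma.\qedhere
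\]
\end{proof}

\subsection{Proof of Theorem A(1)}

Let $\rho$ be a metric on $X$. The set $\{Q\in\cK:\pi(Q(0,D))\notin V\}$ is
compact. By Lemma~\ref{l:interp}, the continuous function
$Q\mapsto\max_{z\in E}\rho(\pi(Q(z)),o)$ has no zero on this set, so it is
bounded below there by some $\delta>0$. Let $W$ be the open ball of radius
$\delta$ about $o$. Then
\begin{equation}\label{e:key}
\pi(P(z))\in W\ \text{ for all }z\in E
\quad\Longrightarrow\quad\pi(P(0,D))\in V
\end{equation}
for all $P\in\cK$, and hence, by Lemma~\ref{l:cube}, for all $P\in\cP$.

Put $\xi=D^{-1}\log a$ and $b=\exp\xi$. Let $R$ be the translation of
$X^d=G^d/\Gamma^d$ by $(b,b^2,\dots,b^d)$, and let $Y$ be the orbit closure of
$y=(o,\dots,o)$. By Section~\ref{ss:orbit}, $(Y,R)$ is a minimal $d$-step
nilsystem. The set $U=Y\cap W^d$ is open in $Y$ and contains $y$.

Let $n\in N_d(U)$. The nonempty open subset $\bigcap_{j=0}^dR^{-jn}U$ of $Y$
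contains $R^my$ for some $m\in\Z$. This means that
\[
b^{\,i(m+jn)}o\in W\qquad(0\le i,j\le d),
\]
the case $i=0$ being trivial. These are exactly the hypotheses of \eqref{e:key}
for $P(s,t)=(ms+nt)\xi$. Therefore $a^no=\pi(P(0,D))\in V$, and $n\in A$ by
\eqref{e:A}. \qed

\begin{rem}
The set $S=\{m\in\Z: b^{im}o\in W\text{ for }1\le i\le d\}$ equals $N(y,U)$, so
it is syndetic. The last paragraph shows that $C_d(S)\subset A$. This is the
combinatorial form of Theorem A(1).
\end{rem}

\section{\texorpdfstring{Nil Bohr$_0$-sets}{Nil Bohr-sets} and generalized
polynomials: Proof of Theorem B}\label{s:B}

Generalized polynomials are built from $n$ by linear combinations, products and
rounding. We prove both inclusions by following these operations.

\subsection{Definitions}\label{ss:gp}

Let $\rd{x}$ be the integer nearest to $x$, the smaller one in case of a tie.
In \cite{HSY}, $\GP_1\subset\GP_2\subset\cdots$ is the smallest chain of real
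vector spaces of functions $\Z\to\R$ such that
\[
n^{p_0}\rd{f_1}\cdots\rd{f_k}\in\GP_p\quad\text{whenever}\quad
k,p_0\ge0,\quad f_l\in\GP_{p_l},\quad p=p_0+\dots+p_k\ge1 .
\]
By minimality, $\GP_p$ is spanned by the products of this form with
$1\le p_0+\dots+p_k\le p$. Multiplying two such products gives a third. So the
chain is also the smallest increasing chain of vector spaces with
\begin{equation}\label{e:gp}
n\in\GP_1,\qquad\GP_k\cdot\GP_l\subset\GP_{k+l},\qquad
f\in\GP_k\ \Rightarrow\ \rd f\in\GP_k .
\end{equation}
All generalized polynomials vanish at $0$.

\subsection{\texorpdfstring{Proof that $\F_{d,0}\subset\F_{\GP_d}$}{The first inclusion}}

Let $A$ be as in \eqref{e:A}. Consider the space of maps $F:\Z\to\g$ of the form
$F=\sum_\nu f_\nu e_\nu$ with $f_\nu\in\GP_{w_\nu}$. The bracket
$[e_\lambda,e_\mu]$ involves only those $e_\nu$ with
$w_\nu\ge w_\lambda+w_\mu$. So by \eqref{e:gp} this space is closed under the
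pointwise bracket, and therefore under $*$.

Start with $F(n)=n\log a$. For $\nu=1,\dots,r$ in turn, let $g_\nu\in\GP_d$ be
the current $\nu$th coordinate of $F$, and replace $F$ by
$F*(-\rd{g_\nu}e_\nu)$. By \eqref{e:L} this preserves $\pi\circ F$. The bracket
terms in \eqref{e:cbh} lie in $\g_{w_\nu+1}$, so the earlier coordinates stay
the same and the $\nu$th becomes $g_\nu-\rd{g_\nu}$. At the end we have
\[
a^no=\pi\Big(\sum_{\nu=1}^r\big(g_\nu(n)-\rd{g_\nu(n)}\big)e_\nu\Big)
\qquad(n\in\Z).
\]
Since $\pi$ is continuous, there is $\ep>0$ such that $a^no\in V$ whenever
$\|g_\nu(n)\|<\ep$ for all $\nu$. Thus $A\in\F_{\GP_d}$. \qed

\subsection{Some preparations}

Fix $d$. From now on, limits in $n$ are taken along the filter $\F_{d,0}$, and
``eventually'' means ``for all $n$ in some member of $\F_{d,0}$''. In
particular, whatever holds eventually holds at $n=0$.

Given weights $w:\{1,\dots,m\}\to\{0,\dots,k\}$, let $G_w$ be the group of real
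$m\times m$ matrices $u$ such that $(u-I)_{ij}=0$ unless $w(i)>w(j)$. It is
nilpotent of step at most $k$. Its integer matrices form a discrete subgroup
$\Gamma_w$. This subgroup is cocompact, as one sees by reducing the entries
modulo $1$ with column operations, in increasing order of $w(i)-w(j)$.

Suppose that $k\le d$ and $u\in G_w$. Choose $\gamma_n\in\Gamma_w$ so that
$u^n\gamma_n$ is as close to $I$ as possible. The definition of $\F_{d,0}$,
applied to translation by $u$ on $G_w/\Gamma_w$, gives
\begin{equation}\label{e:gamma}
u^n\gamma_n\to I,\qquad\gamma_0=I .
\end{equation}

\begin{de}\label{d:L}
For $k\in\N$, let $\cL_k$ be the set of functions $f:\Z\to\R$ with $f(0)=0$ and
the following property. There are weights $w:\{1,\dots,m\}\to\{0,\dots,k\}$, a
matrix $u\in G_w$, a linear form $\ell:\R^m\to\R$ and a sequence
$v:\Z\to\Z^m$ such that
\[
u^nv(n)\to v(0)\qquad\text{and}\qquad f(n)=\ell(v(n))\ \text{ eventually}.
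\]
\end{de}

\begin{lem}\label{l:alg}
The $\cL_k$ form an increasing chain of vector spaces, $n\in\cL_1$, and
$\cL_k\cdot\cL_l\subset\cL_{k+l}$.
\end{lem}

\begin{proof}
The inclusions $\cL_k\subset\cL_{k+1}$ and closure under scalar multiples are
clear. For the function $n$, take weights $0,1$ and
\[
u(x_1,x_2)=(x_1,x_2-x_1),\qquad v(n)=(1,n),\qquad\ell(x_1,x_2)=x_2.
\]
For a sum, take the direct sum of the data. For a product, take $u\otimes u'$,
$v\otimes v'$ and $\ell\otimes\ell'$, and give the coordinate $(i,i')$ the
weight $w(i)+w'(i')$.
\end{proof}

\begin{lem}\label{l:round}
If $k\le d$ and $f\in\cL_k$, then $\|f(n)\|\to0$ and $\rd f\in\cL_k$.
\end{lem}

\begin{proof}
Take $w,u,\ell,v$ as in Definition~\ref{d:L}, and note that
$\ell(v(0))=f(0)=0$. Extend $w$ to $\tilde w$ by adding one coordinate of weight
$k$, and define
\[
\tilde u(x,t)=\big(ux,\ t+\ell(ux-x)\big),\qquad(x,t)\in\R^m\times\R .
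\]
The matrix $u-I$ kills every basis vector of weight $k$, so
$\tilde u\in G_{\tilde w}$. Apply \eqref{e:gamma} to $\tilde u$, and put
$(v'(n),t(n))=\gamma_n\,(v(0),0)\in\Z^m\times\Z$. Then
\begin{equation}\label{e:conv}
\tilde u^n\big(v'(n),t(n)\big)\to(v(0),0)=\big(v'(0),t(0)\big).
\end{equation}

The first component gives $u^nv'(n)\to v(0)$, so $u^n(v(n)-v'(n))\to0$. An
element of $G_w$ maps a nonzero integer vector to a vector of sup norm at least
$1$, because it does not change a nonzero coordinate of least weight. Hence
$v'(n)=v(n)$ eventually.

The linear form $(x,t)\mapsto t-\ell(x)$ is invariant under $\tilde u$. Applying
it to \eqref{e:conv} gives $t(n)-\ell(v'(n))\to0$, and so $t(n)-f(n)\to0$. As
$t(n)$ is an integer, $\|f(n)\|\to0$ and $\rd{f(n)}=t(n)$ eventually. Now
\eqref{e:conv} shows that $\rd f\in\cL_k$, with the last coordinate as the
linear form.
\end{proof}

\subsection{\texorpdfstring{Proof that $\F_{\GP_d}\subset\F_{d,0}$}{The second inclusion}}

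Continue the chain $\cL_1\subset\dots\subset\cL_d$ by taking the space of all
functions in each degree greater than $d$. By Lemmas~\ref{l:alg} and
\ref{l:round}, this chain has the three properties in \eqref{e:gp}. Hence
$\GP_d\subset\cL_d$. By Lemma~\ref{l:round} again, $\|f(n)\|\to0$ for every
$f\in\GP_d$; that is, $\{n:\|f(n)\|<\ep\}\in\F_{d,0}$ for every $\ep>0$. Since
$\F_{d,0}$ is a filter, it contains $\F_{\GP_d}$. This finishes the proof of
Theorem B, and with it that of Theorem C. \qed

\end{document}
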